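\documentclass{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\C}{\mathbb C}
\newcommand{\bC}{\mathbf C}
\newcommand{\bK}{\mathbf K}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fh}{\mathfrak h}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\ho}{\widehat\otimes}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\td}{trdeg}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Hidden periodic orbits and the growth rate inequality]{Hidden periodic orbits and the growth rate inequality for holomorphic maps of projective manifolds}
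\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a holomorphic self-map of a complex projective manifold, and let $\lambda$ be the spectral radius of its action $f^*$ on cohomology. By a theorem of Shub and Sullivan, the fixed point indices of the iterates at one periodic point are bounded, but the bound depends on the point. They asked whether distinct periodic points nevertheless grow as fast as the Lefschetz numbers $L(f^q)$. The known holomorphic results assume that one dynamical degree dominates the others. In this paper we prove, in every dimension and without that assumption, a bound which is uniform over almost all periodic points: if $\|(f^q)^*\|=O(\lambda^q)$, then the isolated fixed points of $f^q$ of index greater than $M$ have total index at most $\varepsilon\lambda^q$, where $M$ depends only on $f$ and $\varepsilon$. Consequently the question has a positive answer whenever $L(f^q)/\|(f^q)^*\|$ does not tend to zero.
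\end{abstract}
\maketitle

\section{Introduction and main results}

Let $X$ be a connected complex projective manifold of dimension $n$ and $f:X\to X$ a holomorphic map. We write $\Fix(f^q)$ for the set of fixed points of $f^q$ and $\Iso(f^q)$ for the set of isolated ones. For $x\in\Iso(f^q)$, let $I_x\subset\mathcal O_{X,x}$ be the ideal generated by the germs $u\circ f^q-u$. \emph{The fixed point index}
\[\mu_{f^q}(x)=\dim\mathcal O_{X,x}/I_x\]
counts the fixed points into which $x$ splits under a generic local perturbation. If $x$ has period $p$, then $\mu_{f^q}(x)=\sum_{l\mid (q/p)}l\,\mathcal N_l(f^p)$, where $\mathcal N_l(f^p)$ is the number of periodic orbits of period $l$ of the germ $f^p$ \emph{hidden} at $x$ (see \cite{Dol,Zh}). For a single germ these numbers can be arbitrarily large. Extending work of Gorbovickis \cite{Gor}, Qiao and Qu \cite{QQ} found all linear parts for which they obey no restriction beyond those of \cite{Zh}. Here we study the global question of what prevents one map from hiding most of its periodic orbits.

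Let $L(f^q)$ be the Lefschetz number. When $\Fix(f^q)$ is finite, we have
\begin{equation}\label{Lef}
L(f^q)=\sum_{x\in\Fix(f^q)}\mu_{f^q}(x).
\end{equation}
The basic restriction on the terms of this sum is the following.

\begin{theorem}[Shub and Sullivan \cite{SS}]\label{TSS}
If $x$ is an isolated fixed point of all iterates of a $C^1$ map, then the indices of the iterates at $x$ form a bounded sequence.
\end{theorem}

This bound does not compare different periodic points. So it allows the whole sum \eqref{Lef} to be carried, for each $q$, by one orbit of exponentially large index. Shub and Sullivan asked whether such a concentration can occur.

\begin{problem}[\cite{SS,Sh}]
Does a smooth self-map of a compact manifold satisfy the \emph{growth rate inequality}
\begin{equation}\label{GRI}
\limsup_{q\to\infty}\frac1q\log\#\Fix(f^q)\geq\limsup_{q\to\infty}\frac1q\log|L(f^q)|\ ?
\end{equation}
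\end{problem}

Let $\lambda\geq1$ be the spectral radius of $f^*$ on $H^*(X,\C)$, and fix a norm on this space. By the theorems of Gromov and Yomdin \cite{Gro,Yom}, $\log\lambda$ is the topological entropy of $f$. Our first result is a version of Theorem \ref{TSS} in which one bound serves for all periods and for all but a small part of the total index.

\begin{theorem}\label{T1}
Assume that $\|(f^q)^*\|=O(\lambda^q)$. Then for every $\varepsilon>0$ there is an integer $M$ such that
\[\sum_{x\in\Iso(f^q),\ \mu_{f^q}(x)>M}\mu_{f^q}(x)\leq\varepsilon\lambda^q\qquad\text{for all }q\geq1.\]
\end{theorem}

From it we obtain the growth rate inequality, in a stronger form.

\begin{theorem}\label{T2}
Let $f$ be a holomorphic self-map of a complex projective manifold such that
\begin{equation}\label{Hyp}
\limsup_{q\to\infty}\frac{|L(f^q)|}{\|(f^q)^*\|}>0.
\end{equation}
Then there are $c>0$ and a set of positive integers $q$ with bounded gaps for which
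\[\#\Fix(f^q)\geq c\lambda^q.\]
In particular \eqref{GRI} holds. If $\lambda>1$, then for all large $q$ in this set with $\Fix(f^q)$ finite, $f$ has at least $c\lambda^q/(2q)$ distinct periodic orbits of exact period $q$.
\end{theorem}

\begin{remark}
Condition \eqref{Hyp} concerns only the eigenvalues of $f^*$ of modulus $\lambda$. It says that they have no nontrivial Jordan block and that they do not all cancel between even and odd degrees. It holds, for instance, if $X$ has no odd cohomology and $f^*$ is diagonalizable. Then the distinct periodic points grow at a rate at least the entropy. We do not settle the holomorphic problem completely. Maps with a Jordan block or a complete cancellation on the circle of radius $\lambda$ are not covered by Theorem \ref{T2}, and the proof uses projectivity. The constants $M$ and $c$ are not effective.
\end{remark}

\begin{remark}
Myszkowski \cite{My} recently proved \eqref{GRI} for $C^1$ maps of the two-sphere. For holomorphic maps in higher dimension, general upper bounds for the count with multiplicity are due to Dinh, Nguyen and Truong \cite{DNT2} and to Li \cite{Li}, who names the growth of multiplicities as an obstacle to counting distinct points. Lower bounds, with equidistribution, are known for endomorphisms of $\mathbb P^n$ \cite{BD}, maps with dominant topological degree \cite{DNT1}, automorphisms and birational maps of surfaces with exponential degree growth \cite{Can,Li}, and automorphisms with simple action on cohomology \cite{LZ}. In all these cases one dynamical degree exceeds the others, and the proofs produce hyperbolic periodic points. Under \eqref{Hyp} any number of dynamical degrees may be maximal, and hyperbolic points need not exist. For example, every periodic point of $(z,w)\mapsto(z^2,w+1)$ on $\mathbb P^1\times\mathbb P^1$ has index $2$. Theorem \ref{T1} is also special to characteristic zero: in characteristic $p$, the $q$-th iterate of $z+z^p$ is $z+z^{p^q}$ whenever $q$ is a power of $p$.
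\end{remark}

\begin{remark}
To prove Theorem \ref{T1} we cut $f^q$ into long pieces. A count of dimensions shows that, on the fixed point scheme, the jets of the pieces are as independent as possible. It follows that the jet of $f^q$ is generic among the jets respecting a certain geometric structure. If such a generic jet does not have the eigenvalue $1$, the fixed points are essentially distinct. If it does, Cartan's classification of primitive Lie algebras gives a formal first integral, which is incompatible with the points being isolated.

Several ingredients have ancestors. An iterate is cut into two pieces in \cite{My}. Lemma \ref{Lcov} is a linear analogue of Ruzsa's covering lemma \cite{Ru}, proved with the maximal rank argument of Flanders \cite{Fl}. Turning an extremal count into independence in an ultraproduct is the method of \cite{Hr,BB}. Proposition \ref{PE} is in the spirit of \cite{Gi}. The functions of bounded degree in Section \ref{S4} are related to \cite{CH}, and the structure which they define is a variant of Malgrange's groupoid \cite{Ma,CR}.
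\end{remark}

\section{Several lemmas on sections, local rings and formal vector fields}\label{S2}

In this section we collect the tools of the proof. A product of subspaces of an algebra means the span of the products.

\begin{lemma}\label{Lcov}
Let $A$ be a finite-dimensional commutative $\C$-algebra, $U\subset A$ a subspace, and $P\neq0$ a finite-dimensional vector space with a linear map to $A$. Then there are $0\neq p\in P$ and a subspace $U'\subset U$ such that
\[pU\subset PU'\qquad\text{and}\qquad\dim U'\leq1+\frac{\dim PU}{\dim P}.\]
\end{lemma}
\begin{proof}
Let $l=1+\lfloor\dim PU/\dim P\rfloor$. For $u\in U^l$ define $T_u:P^l\to PU$ by $T_u(p_1,\dots,p_l)=\sum p_iu_i$. Choose $u$ with $T_u$ of maximal rank. Its kernel contains a vector $\mathbf p$ with some $p_i\neq0$. For every $v\in U^l$ we have $T_v(\mathbf p)\in\operatorname{im}T_u$, since otherwise $T_{u+tv}$ would have larger rank for small $t\ne0$. Letting only the $i$-th entry of $v$ be nonzero, we get $p_iU\subset\sum_jPu_j$.
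\end{proof}

We may assume that $f$ has an isolated periodic point. There are countably many, so we can fix a hyperplane section $H$ of $X$ containing none of them. Put $X^\circ=X\setminus H$ and $L_a=H+(f^a)^*H$. The divisor $L_a$ is effective and very ample. We regard $H^0(X,sL_a)$ as a space of rational functions. These functions are regular at all isolated periodic points.

\begin{lemma}\label{Lspan}
For every $r\geq1$ there is an integer $s$ with the following property. If $q=a_1+\dots+a_r$, then $\prod_{x\in\Iso(f^q)}\mathcal O_{X,x}/I_x$ is spanned by the products
\[\prod_{i=1}^ru_i\circ f^{a_1+\dots+a_{i-1}},\qquad u_i\in H^0(X,sL_{a_i}).\]
\end{lemma}
\begin{proof}
The fixed point scheme of $f^q$ is isomorphic to the subscheme of $X^r$ given by $f^{a_i}(x_i)=x_{i+1}$, $i\in\mathbb Z/r$. Let $\mathfrak a$ be its ideal and $\mathcal M=L_{a_1}\boxtimes\dots\boxtimes L_{a_r}$. The diagonal of $X$ is cut out by bilinear equations, so $\mathfrak a\otimes\mathcal M$ is globally generated. Choose $s>nr$ with $(s-nr)H-K_X$ ample, and let $\mathcal J$ be the multiplier ideal of $\mathfrak a^{nr}$. Nadel's theorem gives $H^1(X^r,\mathcal M^s\otimes\mathcal J)=0$, and Skoda's theorem gives $\mathcal J\subset\mathfrak a$ \cite[Sections 9.4 and 9.6]{Laz}. The two ideals have the same zero set. Hence $H^0(\mathcal M^s)=\bigotimes_iH^0(X,sL_{a_i})$ maps onto the part of $\mathcal O/\mathfrak a$ supported at the isolated points.
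\end{proof}

For a very ample divisor $L$ on an integral projective variety $V$, the classical inequality between degree and codimension reads
\begin{equation}\label{h0}
h^0(V,L)\leq L^{\dim V}\cdot V+\dim V.
\end{equation}
The assumption of Theorem \ref{T1} gives $L_a^n\leq C\lambda^a$. So the case $r=1$ of Lemma \ref{Lspan} yields
\begin{equation}\label{upper}
\sum_{x\in\Iso(f^q)}\mu_{f^q}(x)\leq C\lambda^q.
\end{equation}

We denote the integral closure of an ideal $J$ by $\overline J$. Membership in $\overline J$ is tested by orders of vanishing along arcs, and it suffices to use arcs not contained in a given hypersurface. The Jacobian ideal of an $e$-dimensional variety in $\C^N$ is generated by the minors of size $N-e$ of the Jacobian matrix of its equations.

\begin{lemma}[Lipman--Sathaye, Hochster--Huneke; see \cite{Ho,HH}]\label{LHH}
Let $O$ be the local ring at a point of an integral complex affine variety of dimension $e$. Let $\Phi$ belong to the Jacobian ideal, and let $J$ be generated by a system of parameters $w_1,\dots,w_e$. Then for all $l\geq1$,
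\[\Phi\,\overline{J^{l+e-1}}\subset J^l\qquad\text{and}\qquad\Phi\cdot\big((w_2,\dots,w_e):w_1^l\big)\subset(w_2,\dots,w_e).\]
\end{lemma}

\begin{lemma}\label{Lloc}
In the situation of Lemma \ref{LHH}, let $d\geq0$ and suppose that $Q=\sum_{|\alpha|=d}c_\alpha w^\alpha$, with $c_\alpha\in O$, belongs to $\overline{J^{d+1}}$. If $c$ is the coefficient of $w_1^d$, then $\Phi^2c^e\in J$.
\end{lemma}
\begin{proof}
We have $Q^e\in\overline{J^{de+e}}$, so $\Phi Q^e\in J^{de+1}$. Thus $(\Phi c^e-bw_1)w_1^{de}\in(w_2,\dots,w_e)$ for some $b\in O$. Hence $\Phi(\Phi c^e-bw_1)\in(w_2,\dots,w_e)$.
\end{proof}

A Lie algebra $\fh$ of formal vector fields at the origin of $\C^k$ is always assumed to be closed in the formal topology. Its \emph{isotropy} $\fh_0$ consists of the fields vanishing at $0$. It is \emph{transitive} if $\fh_0$ has codimension $k$, and \emph{primitive} if moreover $\fh_0$ is a maximal subalgebra.

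\begin{lemma}[Guillemin--Sternberg \cite{GS}; Cartan, see \cite{Gu}]\label{LCar}
For a transitive $\fh$ and a subalgebra $\mathfrak k\supset\fh_0$, there is a continuous homomorphism of $\fh$ onto a transitive Lie algebra of formal vector fields such that $\mathfrak k$ is the preimage of the isotropy. In suitable formal coordinates, an infinite-dimensional primitive Lie algebra consists of all vector fields, or of those preserving a volume form or a symplectic form (exactly or up to a constant factor), or of all contact vector fields.
\end{lemma}

A \emph{test ring} $(\Lambda,\fm)$ is a complete Noetherian local algebra over a countable algebraically closed subfield $k_0$ of the ground field. We always take $k_0$ so large that the countably many varieties, groups and Lie algebras under discussion are defined over it. Completed tensor products $\ho$ are over $k_0$, and \emph{reduction} means reduction modulo $\fm$.

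\begin{lemma}\label{Linv}
Let $\fh$ be transitive in at least one variable, and suppose that every element of $\fh_0$ has nilpotent linear part. Then there are a nonempty Zariski open cone $\Omega\subset\fh_0$ and functions $\chi_1,\chi_2,\dots$, assigning an element $\chi_j(\zeta)\in\fm$ to each $\zeta\in\fh\ho\Lambda$ with reduction in $\Omega$, such that:
\begin{enumerate}
\item $\chi_j$ is homogeneous, commutes with local homomorphisms of test rings, and is invariant under the adjoint action of $\exp(\fh\ho\fm)$;
\item for every point $\bar\zeta$ of $\Omega$ over a field $\kappa$, there are $j$ and $\xi\in\fh$ with $\chi_j(\bar\zeta+t\xi)\neq0$ in $\kappa[[t]]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a maximal proper subalgebra $\mathfrak k\supset\fh_0$, and let $\mathfrak q$ be the primitive quotient given by Lemma \ref{LCar}. For $\zeta\in\fh_0$ the operator $\ad\zeta$ is nilpotent on jets of every order. So it is nilpotent on $\fh/\mathfrak k$, and on $\mathfrak q$ if $\dim\mathfrak q<\infty$.

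Suppose first that $\dim\mathfrak q<\infty$. If $\mathfrak q$ is nilpotent, then $\mathfrak k$ is an ideal of codimension one, and we let $\chi$ be a linear form with kernel $\mathfrak k$. Otherwise, by Engel's theorem, some polynomial $\chi(\zeta)=\tr\big((\ad_{\mathfrak q}\zeta)^l\big)$ with $l\ge1$ is nonzero. In both cases $\chi$ is invariant and homogeneous, and it vanishes on $\fh_0$. Take $\Omega=\fh_0$, all $\chi_j=\chi$, and $\xi$ with $\chi(\xi)\neq0$.

Suppose now that $\dim\mathfrak q=\infty$. Let $\Omega$ consist of the elements of $\fh_0$ whose image in $\mathfrak q$ has an isolated zero. The image of $\fh_0$ is closed and of finite codimension, so it contains all fields of $\mathfrak q$ of high order. Each algebra in Lemma \ref{LCar} has fields of arbitrarily high order with an isolated zero. One can take $\sum y_i^l\partial_i$, the cyclic sum $\sum y_{i+1}^l\partial_i$, or the Hamiltonian or contact field of the function $\sum y_i^l$ in Darboux coordinates. Thus $\Omega\neq\emptyset$.

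Write $\zeta$ also for the image in $\mathfrak q\ho\Lambda$. Its components reduce to a regular sequence, so $\Lambda[[y]]/(\zeta)$ is a finite free $\Lambda$-module. Let $\chi_j(\zeta)$ be the trace of multiplication by $(\det D\zeta)^j$ on this module. This does not depend on coordinates, and (1) follows. It lies in $\fm$ because $\det D\bar\zeta(0)=0$. Finally, each algebra in Lemma \ref{LCar} contains a linear field $\xi$ with invertible diagonal matrix. The origin is a zero of $\bar\zeta+t\xi$ at which the determinant is a nonzero element of $\kappa[[t]]$. So multiplication by the determinant is not nilpotent, and one of its powers has nonzero trace.
\end{proof}

\section{Counting along the pieces of a periodic orbit}\label{S3}

\subsection{A subvariety carrying the large indices}
From here to Section \ref{Send} we suppose that Theorem \ref{T1} fails for $f$. Then there are $\varepsilon>0$ and integers $q_\nu$ such that the set
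\[S_\nu=\{x\in\Iso(f^{q_\nu}):\mu_{f^{q_\nu}}(x)>\nu\}\]
has total index greater than $\varepsilon\lambda^{q_\nu}$. Let $Z_\nu=\operatorname{Spec}A_\nu$ be the part of the fixed point scheme supported on $S_\nu$. The map $f$ restricts to an automorphism of $Z_\nu$. By \eqref{upper},
\begin{equation}\label{few}
\lambda>1,\qquad q_\nu\to\infty,\qquad\#S_\nu=o(\lambda^{q_\nu}).
\end{equation}

Fix a nonprincipal ultrafilter on the indices $\nu$, and let $\bC$ be the ultrapower of $\C$. As an abstract field it is isomorphic to $\C$. A polynomial over $\bC$ is a sequence of complex polynomials of bounded degree. So a variety over $\bC$ is a sequence of complex varieties of bounded degree, and integrality and dimension pass to almost all of its members \cite{DS}. We now drop the index $\nu$. Statements are meant for almost all $\nu$, limits are taken along the ultrafilter, and constants $C$ do not depend on $\nu$.

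Suppose that a finitely generated $\bC$-algebra $B$ maps to the ultraproduct of the algebras $A$. For an ideal $\mathfrak a\subset B$ put
\[\ell(\mathfrak a)=\lim\lambda^{-q}\dim A/\mathfrak aA.\]
Since $\ell(\mathfrak a+(bb'))\leq\ell(\mathfrak a+(b))+\ell(\mathfrak a+(b'))$, an ideal which is maximal among those with $\ell>0$ is prime. Taking $B=\bC[X^\circ]$ defines $\ell$ for closed subschemes of $X_{\bC}$.

\begin{proposition}\label{PE}
There are a fixed integer $p$ dividing $q$ and an integral subvariety $E\subset X_{\bC}$ of dimension $e\geq1$ such that $f^p(E)=E$, $\ell(E)>0$, and $\ell$ vanishes on all subschemes of dimension less than $e$.
\end{proposition}
\begin{proof}
Take $E$ integral with $\ell(E)>0$ and of least dimension $e$. The last assertion follows from the remark on prime ideals, and $e\geq1$ because $\lambda^q\to\infty$. Since $f$ embeds $Z\cap E$ in $Z\cap f(E)$, we have $\ell(f^j(E))\geq\ell(E)$ and hence $\dim f^j(E)=e$ for all $j$. The inequality
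\[\ell(V)+\ell(V')\leq\ell(V\cup V')+\ell(V\cap V')\]
shows that the values of $\ell$ on distinct $e$-dimensional varieties have sum at most $\ell(X)<\infty$. So only finitely many $f^j(E)$ are distinct, and we replace $E$ by a periodic one, of period $p$. Finally $f^q$ is the identity on $Z$, so $\ell(E\cap f^q(E))=\ell(E)$. Thus $f^q(E)=E$ and $p\mid q$.
\end{proof}

Replace $(f,q,\lambda)$ by $(f^p,q/p,\lambda^p)$, $Z$ by $Z\cap E$, and $A$ and $S$ accordingly. Put $F=f^q|_E$ and $E^\circ=E\cap X^\circ$. Then $\ell(0)>0$. As $f$ is still an automorphism of $Z$,
\begin{equation}\label{gen}
\lim\lambda^{-q}\dim A/(\Theta\circ f^a)A=0\qquad\text{for all }0\neq\Theta\in\bC[E^\circ]\text{ and all sequences }a\geq0.
\end{equation}

Choose general affine coordinates $z_1,\dots,z_N$ on $E^\circ$. Then $z_1,\dots,z_e$ form a transcendence basis, and
\[w_i=z_i\circ F-z_i\qquad(1\leq i\leq e)\]
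form a system of parameters of $\mathcal O_{E,x}$ at every $x\in S$. Let $J=(w_1,\dots,w_e)$. It maps to zero in $A$. Let $\Phi\in\bC[E^\circ]$ be a nonzero Jacobian determinant of $N-e$ equations of $E^\circ$ with respect to $z_{e+1},\dots,z_N$. Write $\partial_i=\partial/\partial z_i$ for $i\leq e$. By Cramer's rule $\delta_i=\Phi\partial_i$ is a derivation of $\bC[E^\circ]$.

\subsection{Independence of the pieces}\label{S32}
Let $\bK$ be the ultraproduct of the function fields of the varieties $E_\nu$. Its elements are sequences of rational functions of arbitrary degree, and $\bC(E)$ is the subfield of sequences of bounded degree. Transcendence degrees are over $\bC$ unless another base is indicated. For a sequence $a$ and $m\geq0$, let $B^m(a)\subset\bK$ be the $\bC$-algebra generated by the functions
\[z_j,\qquad\delta_{i_1}\cdots\delta_{i_l}(z_j\circ f^a)\qquad(0\leq l\leq m).\]
These are the coordinates of the $m$-jet of $f^a$. Put $t_m(a)=\td B^m(a)$.

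Fix $r\geq2e+3$ and put $a=\lfloor q/r\rfloor$. Cut $F$ into $r$ pieces of lengths $a_1=\dots=a_{r-1}=a$ and $a_r=q-(r-1)a$. Let $B_i^m=(f^{(i-1)a})^*B^m(a_i)$, and let $B^m$ be generated by all the $B_i^m$ and $B^m(q)$. Its elements are regular on $S$, so $\ell$ is defined on its ideals. Choose inductively $\fp^m\subset B^m$ containing $\fp^{m-1}$ and maximal with $\ell(\fp^m)>0$. Then $\fp^m$ is prime and $\fp^m\cap B^{m-1}=\fp^{m-1}$. Put $B=\bigcup B^m$ and $\fp=\bigcup\fp^m$.

Every element which vanishes in $A$ lies in $\fp$. So modulo $\fp$ the last piece ends where the first begins. By \eqref{gen}, each endpoint of each piece is, modulo $\fp$, a generic point of $E$.

Fix $m$, and let $\kappa_i$ be the subfield of the fraction field of $B/\fp$ generated by $B_i^m$. Call the $i$-th piece \emph{free} if $B_i^m\cap\fp=0$, and let $b$ be the number of pieces which are not free.

\begin{proposition}\label{Pcount}
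$\sum_{i=1}^r\td\kappa_i-\td(\kappa_1\cdots\kappa_r)\leq re-b$.
\end{proposition}
\begin{proof}
Put $\bar A=A/\fp^mA$. Let $v_i=e$ for a free piece and $v_i=e-1$ otherwise. Let $V_i(s)$ be the image of $(f^{(i-1)a})^*H^0(E,sL_{a_i})$ in $\bar A$. We claim that
\begin{equation}\label{Vi}
\dim V_i(s)\leq Cs^{v_i}\lambda^{a_i}\qquad(s\geq1).
\end{equation}
The variety $E$ is a component of a complete intersection of bounded degree in $X$, so $L_{a_i}^e\cdot E\leq CL_{a_i}^n\leq C'\lambda^{a_i}$. Thus \eqref{h0} gives \eqref{Vi} with exponent $e$.

Each $\delta_j$ has a pole of bounded order along $H$. So every element of $B^m(a_i)$ lies in $H^0(E,s_0L_{a_i})$ for some $s_0$ independent of $\nu$. If the piece is not free, take such an element $\Theta\neq0$ whose pullback vanishes in $\bar A$. Let $u_1,\dots,u_l\in H^0(E,sL_{a_i})$ give a basis of $V_i(s)$. The functions $\Theta^ju_k$ with $0\leq j\leq s$ are linearly independent: in a relation, cancel the lowest power of $\Theta$ and map to $\bar A$. They lie in $H^0(E,(s_0+1)sL_{a_i})$. This proves \eqref{Vi}.

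Put $\tau_i=\td\kappa_i$ and $\tau=\td(\kappa_1\cdots\kappa_r)$. Choose $\tau_i$ elements of $B_i^m$ giving a transcendence basis of $\kappa_i$. For a fixed integer $d\ge1$, let $P_i$ be the space of complex polynomials of degree at most $d$ in $\tau_i$ variables, mapped to $\bar A$ through these elements. By Lemma \ref{Lspan}, $\bar A=U_1\cdots U_r$ with $U_i=V_i(s)$ for a fixed $s$. By \eqref{Vi}, $\dim P_iU_i\leq Cd^{v_i}\lambda^{a_i}$, with $C$ independent of $d$. Lemma \ref{Lcov} gives $0\neq p_i\in P_i$ and $U_i'$ such that
\[p_iU_i\subset P_iU_i',\qquad\dim U_i'\leq1+Cd^{v_i-\tau_i}\lambda^{a_i}.\]
The sequence $p_i$ is a nonzero polynomial over $\bC$ in a transcendence basis. So $p=p_1\cdots p_r\notin\fp^m$, and by maximality $\lim\lambda^{-q}\dim p\bar A=\ell(\fp^m)$. On the other hand,
\[p\bar A\subset(P_1\cdots P_r)\,U_1'\cdots U_r'.\]
The image of $P_1\cdots P_r$ in $\bar A$ has dimension at most $Cd^\tau$, because the relations in $\fp^m$ hold in $\bar A$. Since $\lambda^{a_i}\to\infty$ and $\prod\lambda^{a_i}=\lambda^q$, we obtain
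\[0<\ell(\fp^m)\leq Cd^{\,\tau+\sum(v_i-\tau_i)}\]
for every $d$. Hence the exponent is nonnegative.
\end{proof}

\begin{proposition}\label{Pind}
Let $r\geq2e+3$, $a=\lfloor q/r\rfloor$ and $m\geq0$.
\begin{enumerate}
\item The algebra generated by $B^m(a)$ and $(f^a)^*B^m(a)$ has transcendence degree $2t_m(a)-e$.
\item If $t_0(a)=2e$, then modulo $\fp$ the $m$-jet of $F$ is invertible and has transcendence degree at least $t_m(a)-2e$ over its base point.
\end{enumerate}
\end{proposition}
\begin{proof}
For $i\geq2$ let $c_i=\td\kappa_i-\td(\kappa_1\cdots\kappa_i/\kappa_1\cdots\kappa_{i-1})$. Consecutive pieces share a generic point of $E$, so $c_i\geq e$. Proposition \ref{Pcount} becomes
\begin{equation}\label{defect}
b+\sum_{i=2}^r(c_i-e)\leq e.
\end{equation}
So among the $e+1$ pairs $(1,2),\dots,(2e+1,2e+2)$ there is a pair $(i-1,i)$ of free pieces with $c_i=e$. Then $\td(\kappa_{i-1}\kappa_i)\geq2t_m(a)-e$, and the same bound holds before reduction modulo $\fp$. The opposite inequality is clear. This proves (1).

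For (2), note that \eqref{defect} remains true after a cyclic relabelling. Put a free piece of length $a$ last. Its two endpoints are independent and belong to other pieces, so $c_r\geq2e$. Hence $c_r=2e$ and $b=0$. Thus the jets of all pieces are invertible modulo $\fp$, since $f|_E$ is generically \'etale. The jet of the last piece has transcendence degree $t_m(a)-2e$ over the other pieces. By the chain rule it is a rational function of their jets and the jet of $F$. This proves (2).
\end{proof}

\section{Functions of bounded degree on the frame bundles}\label{S4}

\subsection{The fields $\cI^m$}
Let $\mathcal R_m$ be the bundle of $m$-frames of $E^\circ\setminus\{\Phi=0\}$, that is, of invertible $m$-jets of maps from $(\bC^e,0)$. It is a principal bundle under the group $\Gamma_m$ of invertible $m$-jets fixing $0$, and $f$ acts on it rationally by composition. Let $K^m=\bC(\mathcal R_m)$, and let $\bK^m\supset K^m$ be the ultraproduct of the corresponding complex function fields. An irreducible polynomial over $K^m$ stays irreducible for almost all $\nu$, so $K^m$ is algebraically closed in $\bK^m$. Put $q_{(j)}=\lfloor q/2^j\rfloor$ and
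\[\cI^m=\{u\in K^m:(f^{q_{(j)}})^*u\in K^m\text{ for all }j\geq0\}.\]
From now on we fix $j_0$ with $2^{j_0}\geq2e+3$, and $B$ and $\fp$ are those of Section \ref{S32} for $r=2^{j_0}$.

\begin{proposition}\label{Pfield}
We have $F^*\cI^m\subset\cI^m$ and $t_m(q_{(j_0)})=2e+\dim\Gamma_m-\td\cI^m$.
\end{proposition}
\begin{proof}
Write $K=K^m$ and $k=\td K=e+\dim\Gamma_m$. The field $K\cdot(f^a)^*K$ is generated by $B^m(a)$ and the fibre coordinates of $\mathcal R_m$, which are independent over $\bK$. So
\[\iota(a):=2k-\td\big(K\cdot(f^a)^*K\big)=2e+\dim\Gamma_m-t_m(a).\]
As $K$ is algebraic over $f^*K$, we have $\iota(a+1)=\iota(a)$.

Let $a=q_{(j)}$ with $j\geq j_0$, and put $\sigma=(f^a)^*$ and $K_i=\sigma^iK$. Proposition \ref{Pind}(1), with $r=2^j$, says that $K_0$ and $K_2$ are algebraically independent over $K_1$. Hence $\iota(2a)\leq\iota(a)$. So the bounded integers $\iota(q_{(j)})$ are nondecreasing for $j\geq j_0$. Let $\iota$ be their final value, and take $j$ so large that $\iota(2a)=\iota(a)=\iota$.

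Bars will denote algebraic closures in a fixed algebraic closure of $\bK^m$, to which we extend $\sigma$. Consider the locus over $\overline{K_1K_2}$ of a set of generators of $K_0$, and let $D$ be the algebraic closure of its field of definition over $\bC$. This is the smallest algebraically closed subfield of $\overline{K_1K_2}$ containing $\bC$ over which $K_0$ is independent of $K_1K_2$. The transcendence degree of $K_0$ over each of $K_1$, $K_2$ and $K_1K_2$ is $k-\iota$. Therefore $D\subset\overline{K_1}\cap\overline{K_2}$, which gives $\td D\leq\iota$. Since $K_0$ has transcendence degree $k-\iota$ over $D$, it follows that $\td D=\iota$ and $D\subset\overline{K_0}$. Comparing transcendence degrees, we get
\[D=\overline{K_0}\cap\overline{K_1}=\overline{K_1}\cap\overline{K_2},\qquad\text{so}\qquad\sigma D=D.\]
Moreover $K_1$ is independent of $K_0$ over $D$. So the field of definition of the locus of $K_1$ over $\overline{K_0}$ lies in $D$, and it has transcendence degree at least $\iota$. It also lies in $K_0$, because $K_0$ is algebraically closed in $\bK^m$. Hence $D\cap K=D\cap\bK^m$ has transcendence degree $\iota$ and is stable under $\sigma$.

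Let $\mathcal J_j=\{u\in K:(f^{q_{(j)}})^*u\in K\}$. For large $j$ this field contains $D\cap K$ and has transcendence degree at most $\iota$, so it equals $D\cap K$. Thus it is stable under $(f^{q_{(j)}})^*$. It is also stable under $f^*$, and hence under $(f^{q_{(i)}})^*$ for all $i\leq j$. So $\mathcal J_j\subset\mathcal J_i$ for $i\le j$. These fields are algebraically closed in $K$, so they coincide with $\cI^m$ for all large $j$. Therefore $\td\cI^m=\iota$ and $F^*\cI^m\subset\cI^m$. Finally, $\td\cI^m\leq\iota(q_{(j_0)})\leq\iota$.
\end{proof}

\subsection{A geometric structure respected by $F$}\label{S42}
In this subsection we assume that $\cI^0=\bC$. The field $\cI^m$ is stable under $\Gamma_m$, and its invariants are $\cI^0=\bC$. By the theorems of Weil and Rosenlicht \cite{Ro}, it is the function field of a homogeneous space $T_m$ of $\Gamma_m$. We get an equivariant map $\pi:\mathcal R_m\to T_m$, defined over a dense open set $E_m\subset E$. By Proposition \ref{Pfield} there is an equivariant self-map $\theta$ of $T_m$, necessarily an automorphism, with
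\begin{equation}\label{str}
\pi\circ F=\theta\circ\pi.
\end{equation}
The field $\cI^m$ consists of the invariants in $\cI^{m+1}$ of $\ker(\Gamma_{m+1}\to\Gamma_m)$. So $T_m$ is the quotient of $T_{m+1}$ by this kernel. Choose $o\in T=\varprojlim T_m$ and put
\[G_m=\{g\in\Gamma_m:og=o\},\qquad\cC_m=\{g\in\Gamma_m:og=\theta(o)\}.\]
These form surjective systems, with limits $G$ and $\cC$, and $\cC$ is a coset of $G$.

All formal vector fields in $e$ variables, including those not vanishing at $0$, act on infinite frames by reparametrization. They give derivations $K^m\to K^{m+1}$ commuting with $f$. Hence they map $\cI^m$ to $\cI^{m+1}$, and they define vector fields on $T$ commuting with $\theta$. These are regular because $\pi$ is smooth and surjective. Let $\cL$ be the Lie algebra of those which vanish at $o$. It is transitive, because the fields vanishing at $0$ already give every tangent vector at $o$. Its isotropy is the Lie algebra $\mathfrak g$ of $G$. Choose $\xi_1,\dots,\xi_e\in\cL$ whose values at $0$ form a basis.

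For a test ring $\Lambda$, consider the group of formal maps over $\Lambda$ with invertible linear part and constant term in $\fm$. By Taylor's formula its action on frames descends to $T(\Lambda)$ and commutes with $\theta$. Define $\hat G(\Lambda)$ and $\hat\cC(\Lambda)$ in this group by $og=o$ and $og=\theta(o)$. Then:
\begin{itemize}
\item the elements of $\hat G(\Lambda)$ reducing to the identity form $\exp(\cL\ho\fm)$;
\item $\hat\cC$ is stable under conjugation by $\hat G$, and its elements normalize $\hat G$;
\item each element of $\hat\cC(\Lambda)$ can be written uniquely as $\exp(\sum y_i\xi_i)\circ h$ with $y_i\in\fm$ and $h\in\cC(\Lambda)$.
\end{itemize}
We call two elements \emph{strictly conjugate} if they are conjugate under $\exp(\cL\ho\fm)$.

Let $\mathcal G_m$ be the variety of invertible $m$-jets $\phi:(E,x)\to(E,y)$, with $x,y\in E_m$, satisfying $\pi\circ\phi=\theta\circ\pi$. It is smooth over $E_m\times E_m$, with fibres of dimension $\dim G_m$. Proposition \ref{Pfield} gives $t_m(q_{(j_0)})=2e+\dim G_m$. So by \eqref{str} and Proposition \ref{Pind}(2), the $m$-jet of $F$ is a point of $\mathcal G_m$ with values in $B_\fp$, and its reduction is a generic point of a component of the preimage of the diagonal. The local ring of $\mathcal G_m$ at this point is regular, with parameters $w_i=z_i(y)-z_i(x)$.

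Let $R$ be the direct limit of these local rings and $\kappa$ its residue field. The equations $\pi\circ\phi=\theta\circ\pi$ are preserved when $\phi$ is re-expanded at an infinitely near point, since $\pi$ and $\theta$ commute with reparametrization. So the total derivatives $\partial_i$ act on $R$. The jet of $F$ gives a local homomorphism
\begin{equation}\label{RB}
R\to B_\fp\subset\bK
\end{equation}
which commutes with the $\partial_i$. The completion of $R$ is $\kappa[[w]]$, and the $\partial_i$ extend uniquely to $\hat R=\bar\kappa[[w]]$.

\begin{proposition}\label{Puniv}
There is $g\in\hat\cC(\hat R)$ with the following properties.
\begin{enumerate}
\item Its reduction $\bar g$ is a generic point, over $k_0$, of a component $\cC^\circ$ of $\cC$. The linear part of $\bar g$ is conjugate to $DF$ modulo $\fp$.
\item Over $\hat R[\epsilon]/(\epsilon^2)$, the element $g+\epsilon\partial_ig$ is strictly conjugate to $g$.
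\item Every $g'\in\hat\cC(\bar\kappa[[t]])$ with reduction $\bar g$ is strictly conjugate to the image of $g$ under a local $k_0$-homomorphism $\hat R\to\bar\kappa[[t]]$ which induces the identity on $\bar\kappa$.
\end{enumerate}
Properties (2) and (3) persist when $g$ is conjugated by an element of $G(\hat R)$.
\end{proposition}
\begin{proof}
Let $\phi$ be the universal jet over $R$. Choose an infinite frame $p$ at its source $x$, with $\pi(p)=o$ and with coefficients algebraic over $\bC(x)$. Put $g=p^{-1}\circ\phi\circ p$. Then $g\in\hat\cC(\hat R)$, and (1) restates the genericity of the reduction of $\phi$.

The homomorphism $1+\epsilon\partial_i$ sends $\phi$ to the same formal map expanded at an infinitely near point. It sends $p$ to a frame at that point which still lies over $o$. This frame has the form $p\circ h$ with $h\in\hat G$ and $h\equiv\mathrm{id}$ modulo $\epsilon$. So $g$ is sent to $h^{-1}gh$, which proves (2).

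For (3), write $g=\exp(\sum y_i\xi_i)\circ h$ and $g'=\exp(\sum y_i'\xi_i)\circ h'$. The $y_i$ generate the ideal $(w)$. By (1), the coefficients of $h$ and of $h'$ generate over $k_0$ subfields of $\hat R$ and of $\bar\kappa[[t]]$ which reduce isomorphically to $k_0(\bar g)$. Extend them to coefficient fields, identify these through $\bar\kappa$, and send $y_i$ to $y_i'$. This maps $g$ to $g'$. The last assertion holds because all homomorphisms in (2) and (3) induce the identity on the residue field.
\end{proof}

\section{The proofs of Theorem \ref{T1} and Theorem \ref{T2}}

Put $\Delta=\det(\delta_iw_j)=\Phi^e\det(DF-\mathrm{id})\in B$. We exclude three cases, which exhaust all possibilities.

\subsection{Case I}
In this case the fixed points are essentially simple on $E$.

\begin{proposition}\label{C1}
It is impossible that $\Delta\notin\fp$.
\end{proposition}
\begin{proof}
Let $x\in S$. If $(\Phi\Delta)(x)\neq0$, then $w_1,\dots,w_e$ are local coordinates on $E$, so the factor of $A$ at $x$ is $\C$. Suppose that $(\Phi\Delta)(x)=0$, and let $\mathfrak n$ be the maximal ideal at $x$. By Cramer's rule, every $\Phi\Delta\,dz_j$ with $j\leq N$ is a combination of the $dw_i$ with regular coefficients. Along an arc through $x$ not contained in $\{\Phi=0\}$ this gives
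\[2\ord(\Phi\Delta)\geq\ord(\Phi\Delta)+\ord\mathfrak n\geq\ord J.\]
So $(\Phi\Delta)^2\in\overline J$. By Lemma \ref{Lloc} with $d=0$, the function $\Theta=\Phi^2(\Phi\Delta)^{2e}$ belongs to $J$ at $x$.

Thus $\dim\Theta A\leq\#S=o(\lambda^q)$ by \eqref{few}. Hence $\ell(\fp^1+(\Theta))=\ell(\fp^1)$, and so $\Theta\in\fp$. Since $\Phi\notin\fp$, we get $\Delta\in\fp$.
\end{proof}

\subsection{Case II}
In this case some nonconstant function on $E$ keeps a bounded degree under $F$.

\begin{proposition}\label{C2}
It is impossible that $\cI^0\neq\bC$.
\end{proposition}
\begin{proof}
Let $u=P/Q\in\cI^0$ be nonconstant, and write $u\circ F=P'/Q'$, with $P,Q,P',Q'\in\bC[E^\circ]$. Then $PQ'-P'Q$ vanishes in $A$. By \eqref{gen} it is zero, so $u\circ F=u$. We may assume that $\partial_1u\neq0$. Expanding $u(y)-u(x)$ at the generic point of the diagonal of $E\times E$ and clearing denominators, we get an identity of regular functions
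\[\Psi(x,y)\big(P(y)Q(x)-P(x)Q(y)\big)=\sum_{i=1}^ec_i(x,y)\big(z_i(y)-z_i(x)\big)\]
with $c_1(x,x)\not\equiv0$. Setting $y=F(x)$ gives $\sum c_i(x,F(x))w_i=0$. By Lemma \ref{Lloc} with $d=1$, the nonzero function $\Phi^2c_1(x,x)^e$ vanishes in $A$. This contradicts \eqref{gen}.
\end{proof}

\subsection{Case III}
In this case $\cI^0=\bC$ and $\Delta\in\fp$. We use the notation of Section \ref{S42}. By Proposition \ref{Puniv}(1), the linear part of every element of $\cC^\circ$ has the eigenvalue $1$. We first construct a formal first integral.

\begin{lemma}\label{Lint}
There is a nonzero $\chi\in(w)\hat R$ with $\partial_1\chi=\dots=\partial_e\chi=0$.
\end{lemma}
\begin{proof}
\emph{Step 1: a Lie algebra with nilpotent isotropy.}
Choose $\gamma\in\cC^\circ(\bC)$ for which the algebraic multiplicity $k\geq1$ of the eigenvalue $1$ is least. Let $\gamma=su$ be its Jordan decomposition in $\varprojlim\Gamma_m$. Both factors normalize $G$ and $\cL$, since $\gamma$ does. The semisimple factor $s$ is formally linearizable, and its fixed locus $Y$ is smooth of dimension $k$. Write $\cL=\cL^s\oplus\cL'$, where $\cL^s$ is fixed by $s$ and $\cL'=(1-\Ad s)\cL$. Let $G_s$ be the identity component of the centralizer of $s$ in $G$.

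The linear part of $\gamma$ does not have the eigenvalue $1$ on the normal space to $Y$. The same is then true for a general element of $G_s\gamma$. By the minimality of $k$, this element has unipotent linear part on $Y$. By closure, so does every element of $G_s\gamma$. Consider the connected algebraic group generated by the linear parts of $G_s|_Y$ and $u|_Y$. The image of $G_s$ in its reductive quotient is normal with unipotent quotient, so it is everything. Hence the coset $G_s\gamma$ maps onto the reductive quotient, which must therefore be trivial. So this group is unipotent.

The fields in $\cL^s$ are tangent to $Y$, and their restrictions form a transitive Lie algebra $\mathfrak l$ on $Y$. Put $\zeta_0=\log(u|_Y)$ and $\fh=\bC\zeta_0+\mathfrak l$. By the last paragraph, $\fh$ satisfies the assumptions of Lemma \ref{Linv}, and
\[G_s\gamma|_Y=\exp(\zeta_0+\mathfrak l_0).\]
Let $\Omega$ and $\chi_j$ be given by that lemma. Being a nonempty open cone, $\Omega$ meets $\zeta_0+\mathfrak l_0$. We enlarge $k_0$ so that all these objects are defined over it.

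\emph{Step 2: moving $\bar g$ into $G_s\gamma$.}
The conjugation map $G^\circ\times G_s\gamma\to\cC^\circ$ is dominant at each finite order, because its differential at $(1,\gamma)$ has image $(1-\Ad\gamma)\mathfrak g+\mathfrak g^s=\mathfrak g$. The field $k_0(\bar g)$ is countable, while $\bar\kappa$ is uncountable and algebraically closed. So $\bar g$ is the image of a $\bar\kappa$-point of $G^\circ\times G_s\gamma$ which is generic over $k_0$. After conjugating $g$, we may assume that $\bar g$ is a generic point of $G_s\gamma$, while (2) and (3) of Proposition \ref{Puniv} still hold. By genericity, $\bar\zeta=\log(\bar g|_Y)$ lies in $\Omega$. Also $1-\Ad\bar g$ is invertible on $\cL'$, since this is true for $\gamma$ at each finite order.

\emph{Step 3: a normal form.}
Let $\Lambda$ be a test ring with residue field $\bar\kappa$, and let $g'\in\hat\cC(\Lambda)$ reduce to $\bar g$. Write $g'=\exp(\beta)g_0$ with $g_0\in(G_s\gamma)(\Lambda)$ and $\beta\in\cL\ho\fm$. Conjugation by $\exp\xi$ with $\xi\in\cL'\ho\fm^l$ changes $\beta$ by $(1-\Ad\bar g)\xi$ modulo $\fm^{l+1}$. By successive approximation, $g'$ is strictly conjugate to an element $g_1$ commuting with $s$.

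Suppose that $hg_1h^{-1}$ also commutes with $s$, where $h\in\exp(\cL\ho\fm)$. Then $h^{-1}shs^{-1}$ commutes with $g_1$. If $h$ did not commute with $s$, the lowest term of this element would be a nonzero vector of $\cL'\ho(\fm^l/\fm^{l+1})$ fixed by $\Ad\bar g$, which is impossible. So $h\in\exp(\cL^s\ho\fm)$. Therefore
\[\zeta(g')=\log(g_1|_Y)\]
is well defined up to the action of $\exp(\mathfrak l\ho\fm)$. The logarithm converges, since $\fh_0\ho\Lambda+\mathfrak l\ho\fm$ acts nilpotently on the cotangent space of the complete local ring of $Y$ over $\Lambda$ and is thus pronilpotent. It contains $\mathfrak l\ho\fm$ as a closed ideal. By the Campbell--Hausdorff formula, the fields $\zeta(g')$ are exactly the elements of $\zeta_0+\mathfrak l\ho\Lambda$ which reduce to $\bar\zeta$.

\emph{Step 4: the first integral.}
By Step 3, $\chi_j(\zeta(g'))\in\fm$ depends only on the strict conjugacy class of $g'$, and it is compatible with the homomorphisms in Proposition \ref{Puniv}. So (2) of that proposition gives $\partial_i\chi_j(\zeta(g))=0$ for all $i$ and $j$.

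By Lemma \ref{Linv}(2), some $\chi_j(\bar\zeta+t\xi)$ is nonzero. After multiplication by a unit congruent to $1$ modulo $t$, the field $\bar\zeta+t\xi$ lies in $\zeta_0+\mathfrak l\ho\bar\kappa[[t]]$, so it equals some $\zeta(g')$. By homogeneity $\chi_j(\zeta(g'))\neq0$. By Proposition \ref{Puniv}(3), $\chi=\chi_j(\zeta(g))$ is nonzero.
\end{proof}

\begin{proposition}\label{C3}
It is impossible that $\cI^0=\bC$ and $\Delta\in\fp$.
\end{proposition}
\begin{proof}
Let $d_0\geq1$ be the order of the series in Lemma \ref{Lint}. Its truncation modulo $(w)^{d_0+2}$ has coefficients in a finite Galois extension of $\kappa$, and its derivatives lie in $(w)^{d_0+1}$. Multiply the Galois conjugates of this truncation, and approximate the product to high order by an element of $R$. We obtain $d\geq1$ and $\chi\in R$ with
\[\chi\in(w)^d\setminus(w)^{d+1},\qquad\partial_i\chi\in(w)^{d+1}\quad(1\leq i\leq e).\]
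After a constant linear change of $w_1,\dots,w_e$, the coefficient of $w_1^d$ in $\chi$ is a unit. Apply \eqref{RB} and clear denominators. There is $\Psi\in B\setminus\fp$ such that
\[\Psi\chi=\sum_{|\alpha|=d}c_\alpha w^\alpha,\qquad\Psi\,\partial_i\chi\in J^{d+1}B,\]
where $c_\alpha\in B$ and the coefficient $c$ of $w_1^d$ is not in $\fp$.

Let $x\in S$. Take an arc $t\mapsto x(t)$ in $E$ through $x$, not contained in $\{\Phi\Psi=0\}$, and put $\omega=\ord J$. If $\ord\Psi\geq\omega$, then $\ord(\Psi^2\chi)\geq(d+1)\omega$. If $\ord\Psi<\omega$, then $\ord\chi>0$, and therefore
\[\ord\chi\geq\ord\frac{d\chi}{dt}\geq\min_i\ord\partial_i\chi\geq(d+1)\omega-\ord\Psi.\]
So $\Psi^2\chi\in\overline{J^{d+1}}$ at $x$. By Lemma \ref{Lloc}, $\Phi^2(\Psi c)^e\in J$ at every $x\in S$. This function vanishes in $A$ and hence lies in $\fp$. But none of its factors does.
\end{proof}

\subsection{The proofs of the theorems}\label{Send}

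\begin{proof}[Proof of Theorem \ref{T1}]
If the theorem were false, Sections \ref{S3} and \ref{S4} would produce $\fp$ and $\cI^0$. Proposition \ref{C1} gives $\Delta\in\fp$, and Proposition \ref{C2} gives $\cI^0=\bC$. This contradicts Proposition \ref{C3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The norm $\|(f^q)^*\|$ is comparable to $q^l\lambda^q$ for an integer $l\geq0$, while $|L(f^q)|=O(\lambda^q)$. So \eqref{Hyp} forces $l=0$, and Theorem \ref{T1} applies. By \eqref{Hyp} we also have
\[\lambda^{-q}L(f^q)=\sum_{i=1}^km_i\alpha_i^q+o(1),\]
with $k\geq1$, nonzero integers $m_i$ and distinct numbers $\alpha_i$ of modulus one. The Vandermonde matrix of the $\alpha_i$ is invertible. So there is $\varepsilon>0$ such that any $k$ consecutive large integers include one with $|L(f^q)|\geq2\varepsilon\lambda^q$.

For such a $q$, either $\Fix(f^q)$ is infinite, or \eqref{Lef} and Theorem \ref{T1} give
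\[2\varepsilon\lambda^q\leq M\,\#\Fix(f^q)+\varepsilon\lambda^q.\]
Thus we can take $c=\varepsilon/M$, and \eqref{GRI} follows. Finally, let $\lambda>1$ and let $\Fix(f^q)$ be finite. By \eqref{upper}, the number of its points of period less than $q$ is $O(\lambda^{q/2})$. This gives the last assertion.
\end{proof}

\end{document}
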